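# A Short Proof of the Addition Formula for $q$-Disk Polynomials

Claude

*Autonomous unpublished manuscript*

*Keywords and phrases*: $q$-disk polynomials, addition formula, little $q$-Jacobi polynomials, $q$-exponential, Bateman's expansion.

*2020 Mathematics Subject Classification*: 33D45, 33D50, 33D80.

## 0. Introduction.

Many addition formulas were first found on a group or a quantum group and only later proved by elementary means. For Jacobi polynomials such a second proof was given by Koornwinder [Koo2], [Koo3]. His addition formula for little $q$-Legendre polynomials [Koo4] was reproved by Rahman [R], using summations and transformations of basic hypergeometric series.

Here we give a short elementary proof of Floris's addition formula for $q$-disk polynomials [F, Thm. 3.5.8]. This identity in non-commuting variables is a $q$-analogue of the formula of Šapiro [S] and Koornwinder [Koo1] for disk polynomials. Floris starts from the fact, due to Noumi, Yamada and Mimachi [NYM], that the $q$-disk polynomials with parameter $\alpha=n-2$ are zonal spherical elements on a quantum sphere. He constructs the invariant integral, decomposes the algebra of the sphere under $\mathcal U_q(\mathfrak{gl}(n))$ and $\mathcal U_q(\mathfrak{gl}(n-1))$, and determines the associated spherical elements and their norms. He then shows that the algebras in the resulting identity have no hidden relations, and continues the identity from integer to real $\alpha$. To our knowledge this has remained the only proof. The version in commuting variables, due to Floris and Koelink [FK], is deduced from it.

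Our proof uses no quantum groups and treats all $\alpha>0$ at once. The argument of the polynomial in the addition formula is a sum $A=U+W$ of two $q^2$-commuting elements. The $q$-exponential $e$ therefore satisfies
$$e(uA)\,e(vA^*)=e(uU)\,e(uW)\,e(vW^*)\,e(vU^*).$$
A single expansion in $q$-disk polynomials applies to the left-hand side, to the two inner factors on the right, and then to the two outer factors. Comparing coefficients gives the theorem. Only the three standard facts (0.4)–(0.6) below are quoted without proof.

The ingredients have a history. The expansion just mentioned is a $q$-analogue of Bateman's expansion of a product of Bessel functions [W, §11.6]. Its coefficients form a $q$-analogue of Bateman's bilinear sum for Jacobi polynomials, on which Koornwinder [Koo2] based his analytic proof of the product formula. We obtain the $q$-analogue by diagonalizing an operator of Bernstein–Durrmeyer type. That idea is taken from Derriennic [D], who showed that her $q$-Durrmeyer operator is self-adjoint, preserves degrees, and has $q$-Jacobi polynomials as eigenvectors. Proposition 1.2.1 is the counterpart of her result for the $q$-Bernstein basis with inverted base, and we claim no novelty for it. The commutation relation between $A$ and $A^*$ appears in [FK, §4]. What we believe to be new is the non-commutative expansion of chapter two and the derivation of the addition formula from it.

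Chapter one proves the bilinear sum. Chapter two rewrites it as a generating function in non-commuting variables, and chapter three deduces the addition formula.

We now fix notation. Let $0<q<1$ and $\mathbb Z_+=\{0,1,2,\dots\}$. All $q$-special functions will have base
$$p=q^2,$$
which we suppress. Thus
$$(c)_k=\prod_{i=0}^{k-1}(1-cp^i),\qquad e(t)=\sum_{k\ge0}\frac{t^k}{(p)_k},\qquad J_\alpha(t)=\sum_{k\ge0}\frac{t^k}{(p)_k(p^{\alpha+1})_k}.$$
The last series is a renormalized $q$-Bessel function. Both series are treated formally. For $\alpha>-1$ and $\beta\in\mathbb Z_+$ the little $q$-Jacobi polynomial
$$P^{(\alpha,\beta)}_m(t)=\sum_{k=0}^m\frac{(p^{-m})_k(p^{\alpha+\beta+m+1})_k}{(p^{\alpha+1})_k(p)_k}(pt)^k$$
has degree exactly $m$. If $C$ commutes with $A$ and $B$, the $q$-disk polynomials are
$$R^{(\alpha)}_{l,m}(A,B,C)=\begin{cases}C^mA^{l-m}\,P_m^{(\alpha,l-m)}\bigl(\frac{C-AB}{C}\bigr)&(l\ge m),\\[4pt] C^l\,P_l^{(\alpha,m-l)}\bigl(\frac{C-AB}{C}\bigr)\,B^{m-l}&(l\le m).\end{cases}\tag{0.1}$$
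Here and below, denominators are cleared before substituting, so $C$ need not be invertible. These are the polynomials $R^{(\alpha)}_{l,m}(A,B,C;q^2)$ of [F]. We also put
$$c^{(\alpha)}_{l,m}=\frac{(1-p^{\alpha+1})\,p^{m(\alpha+1)}}{1-p^{\alpha+l+m+1}}\,\frac{(p)_l(p)_m}{(p^{\alpha+1})_l(p^{\alpha+1})_m},\qquad
\gamma^{(\alpha)}_{l,m}=\frac{(p^{\alpha+1})_l(p^{\alpha+1})_m}{(p)_l(p)_m(p^{\alpha+1})_{l+m}}.\tag{0.2}$$
Then $\gamma^{(\alpha)}_{l,m}$ is symmetric in $l$ and $m$, and
$$c^{(\alpha)}_{l,m}\,\gamma^{(\alpha)}_{l,m}=\frac{p^{m(\alpha+1)}}{(p^{\alpha+2})_{l+m}}.\tag{0.3}$$

The first fact we quote is the $q$-binomial theorem [GR, §1.3], in the form
$$\sum_{k\ge0}c^k(p^{k+1})_N=\frac{(p)_N}{(c)_{N+1}}\qquad(0<c<1,\ N\in\mathbb Z_+).\tag{0.4}$$
The second is the orthogonality of the little $q$-Jacobi polynomials ([AA], [GR, §7.3]). With $a=p^{\alpha+1}$ and $L(f)=\sum_{k\ge0}a^k(p^{k+1})_\beta f(p^k)$, it reads
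$$L\bigl(P^{(\alpha,\beta)}_\mu P^{(\alpha,\beta)}_\nu\bigr)=\delta_{\mu\nu}h_\nu,\qquad
h_\nu=\frac{a^\nu\,(p)_\nu(p)_{\nu+\beta}}{(1-ap^{2\nu+\beta})(a)_\nu(a)_{\nu+\beta}}=\frac{a^\nu}{\gamma^{(\alpha)}_{\nu+\beta,\nu}\,(a)_{2\nu+\beta+1}}.\tag{0.5}$$
The third is Schützenberger's identity ([Sch], see also [Koo5]). For a central formal variable $u$,
$$e\bigl(u(F+G)\bigr)=e(uF)\,e(uG)\qquad\text{if }GF=pFG.\tag{0.6}$$

## 1. A bilinear sum for little $q$-Jacobi polynomials.

All variables in this chapter commute.

### 1.1. $q$-Bernstein polynomials.

For $0\le j\le n$ put
$$b_{n,j}(t)=p^{-j(n-j)}\,t^j\prod_{i=0}^{n-j-1}(1-p^{-i}t).$$
Up to constants these are Phillips's $q$-Bernstein polynomials [P] in base $p^{-1}$. The following property is well known.

**Lemma 1.1.1**: *If $f$ is a monic polynomial of degree $\nu\le n$, then*
$$\sum_{j=0}^n\frac{f(p^{-j})\,b_{n,j}(t)}{(p)_j(p)_{n-j}}=\frac{p^{-n\nu}}{(p)_{n-\nu}}\,t^\nu+\text{terms of lower degree}.$$

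*Proof*: Write $\left[{n\atop j}\right]=(p)_n/\bigl((p)_j(p)_{n-j}\bigr)$. From
$$b_{n,j}=b_{n+1,j+1}+p^jb_{n+1,j},\qquad \left[{n+1\atop j}\right]=\left[{n\atop j-1}\right]+p^j\left[{n\atop j}\right]$$
we get $\sum_j\left[{n\atop j}\right]b_{n,j}=1$ by induction on $n$.

Now let $f_i(z)=\prod_{k=0}^{i-1}(z-p^{-k})$ for $0\le i\le n$. Then $f_i(p^{-j})=0$ for $j<i$, while for $j\ge i$
$$f_i(p^{-j})=p^{-ij}\frac{(p)_j}{(p)_{j-i}},\qquad b_{n,j}(t)=p^{-i(n-j)}\,t^i\,b_{n-i,j-i}(t).$$
So for $f=f_i$ the sum in the lemma is exactly $p^{-ni}t^i/(p)_{n-i}$. A general $f$ is $f_\nu$ plus a linear combination of $f_0,\dots,f_{\nu-1}$. $\square$

### 1.2. The bilinear sum.

**Proposition 1.2.1**: *Let $\alpha>-1$ and $\beta,n\in\mathbb Z_+$. Write $a=p^{\alpha+1}$ and $P_\nu=P_\nu^{(\alpha,\beta)}$. Then*
$$\sum_{j=0}^n\frac{a^j\,b_{n,j}(t_1)\,b_{n,j}(t_2)}{(p)_j(a)_j(p)_{n-j}(p)_{n+\beta-j}}
=\sum_{\nu=0}^n\frac{a^{n-\nu}\,\gamma^{(\alpha)}_{\nu+\beta,\nu}}{(p)_{n-\nu}(ap^{2\nu+\beta+1})_{n-\nu}}\,P_\nu(t_1)P_\nu(t_2).\tag{1.2.1}$$

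*Proof*: Call the left-hand side $K(t_1,t_2)$. For a polynomial $f$ put $(Tf)(t)=L\bigl(K(\,\cdot\,,t)f\bigr)$, with $L$ as in (0.5). We compute $T$ on $t^\nu$ for $\nu\le n$.

We have $b_{n,j}(p^k)=0$ for $k<n-j$. For $k=n-j+i$ with $i\ge0$ we have $(p^{k+1})_\beta\, b_{n,j}(p^k)=p^{ij}(p^{i+1})_{n+\beta-j}$. Hence, by (0.4),
$$L(t^\nu b_{n,j})=(ap^\nu)^{n-j}\frac{(p)_{n+\beta-j}}{(ap^{\nu+j})_{n+\beta-j+1}}
=(ap^\nu)^{n-j}\,\frac{(p)_{n+\beta-j}\,(a)_j\,(ap^j)_\nu}{(a)_{n+\nu+\beta+1}}.$$
It follows that
$$T(t^\nu)=\frac{a^np^{n\nu}}{(a)_{n+\nu+\beta+1}}\sum_{j=0}^n\frac{p^{-j\nu}(ap^j)_\nu\;b_{n,j}(t)}{(p)_j(p)_{n-j}}.$$
Since $p^{-j\nu}(ap^j)_\nu=\prod_{i=0}^{\nu-1}(p^{-j}-ap^i)$ is a monic polynomial of degree $\nu$ in $p^{-j}$, Lemma 1.1.1 gives
$$T(t^\nu)=\lambda_\nu t^\nu+\text{terms of lower degree},\qquad \lambda_\nu=\frac{a^n}{(p)_{n-\nu}(a)_{n+\nu+\beta+1}}.\tag{1.2.2}$$

Expand $K(t_1,t_2)=\sum_{\mu,\nu=0}^n\kappa_{\mu\nu}P_\mu(t_1)P_\nu(t_2)$. By (0.5) we have $TP_\mu=h_\mu\sum_\nu\kappa_{\mu\nu}P_\nu$. So (1.2.2) says that the matrix $(\kappa_{\mu\nu})$ is triangular, with diagonal entries $\lambda_\nu/h_\nu$. This matrix is also symmetric, because $K$ is, and therefore it is diagonal. By (0.5), $\lambda_\nu/h_\nu$ is the coefficient on the right of (1.2.1). $\square$

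## 2. A generating function for $q$-disk polynomials.

We now read (1.2.1), for all $n$ and $\beta$ together, as one identity between power series with non-commuting coefficients.

### 2.1. Disk pairs.

**Definition**: Two elements $x,Q$ of a complex unital $*$-algebra form a *disk pair* $(x,Q)$ if
$$Q^*=Q,\qquad Qx=xQ,\qquad x^*x=p\,xx^*+(1-p)Q.$$
For such a pair we abbreviate $R^{(\alpha)}_{l,m}(x,x^*,Q)$ to $R^{(\alpha)}_{l,m}(x;Q)$.

**Lemma 2.1.1**: *Let $(x,Q)$ be a disk pair and put $\xi=Q-xx^*$. Then, for $0\le j\le n$,*
$$x^*x=Q-p\xi,\qquad \xi x=p\,x\xi,\qquad x^{n-j}\xi^j(x^*)^{n-j}=Q^n\,b_{n,j}(\xi/Q).$$

*Proof*: The first identity restates the definition, and it gives $\xi x=x(Q-x^*x)=p\,x\xi$. Hence
$$x^{k+1}(x^*)^{k+1}=x^k(Q-\xi)(x^*)^k=(Q-p^{-k}\xi)\,x^k(x^*)^k,$$
so that $x^k(x^*)^k=\prod_{i=0}^{k-1}(Q-p^{-i}\xi)$. Take $k=n-j$ and use $x^{n-j}\xi^j=p^{-j(n-j)}\xi^jx^{n-j}$. $\square$

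### 2.2. An analogue of Bateman's expansion.

From now on $u$ and $v$ are central formal variables.

**Proposition 2.2.1**: *Let $(x,Q)$ and $(y,D)$ be disk pairs in $*$-algebras $\mathcal A$ and $\mathcal B$, and put $\xi=Q-xx^*$, $\eta=D-yy^*$. For $\alpha>-1$ we have, in $(\mathcal A\otimes\mathcal B)[[u,v]]$,*
$$\begin{aligned}&e(u\,x\otimes y)\;J_\alpha(p^{\alpha+1}uv\,\xi\otimes\eta)\;e(v\,x^*\otimes y^*)\\
&\qquad=\sum_{l,m\ge0}\gamma^{(\alpha)}_{l,m}\,u^lv^m\,\Bigl(R^{(\alpha)}_{l,m}(x;Q)\otimes R^{(\alpha)}_{l,m}(y;D)\Bigr)\,J_{\alpha+l+m+1}(p^{\alpha+1}uv\,Q\otimes D).\end{aligned}\tag{2.2.1}$$

*Proof*: Fix $n,\beta\in\mathbb Z_+$ and put $a=p^{\alpha+1}$. In (1.2.1) set $t_1=\xi/Q$, $t_2=\eta/D$ and multiply by $Q^nD^n$. This gives a polynomial identity in four commuting variables, which we evaluate at $\xi\otimes1$, $Q\otimes1$, $1\otimes\eta$, $1\otimes D$. Let $M$ be the common value of its two sides.

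By Lemma 2.1.1, the coefficient of $u^{n+\beta}v^n$ on the left of (2.2.1) is
$$\sum_{j=0}^n\frac{a^j\;x^{n+\beta-j}\xi^j(x^*)^{n-j}\otimes y^{n+\beta-j}\eta^j(y^*)^{n-j}}{(p)_j(a)_j(p)_{n-j}(p)_{n+\beta-j}}=(x\otimes y)^\beta M.$$
On the right only the terms $(l,m)=(\nu+\beta,\nu)$ with $0\le\nu\le n$ contribute. By (0.1) they add up to
$$\sum_{\nu=0}^n\frac{a^{n-\nu}\,\gamma^{(\alpha)}_{\nu+\beta,\nu}}{(p)_{n-\nu}(ap^{2\nu+\beta+1})_{n-\nu}}\;x^\beta Q^nP^{(\alpha,\beta)}_\nu(\xi/Q)\otimes y^\beta D^nP^{(\alpha,\beta)}_\nu(\eta/D)=(x\otimes y)^\beta M.$$
Since $\gamma^{(\alpha)}_{l,m}=\gamma^{(\alpha)}_{m,l}$, the same computation shows that the coefficient of $u^nv^{n+\beta}$ is $M\,(x^*\otimes y^*)^\beta$ on both sides. $\square$

**Corollary 2.2.2**: *Let $(x,Q)$ be a disk pair in $\mathcal A$ and let $\alpha>-1$. There is exactly one expansion*
$$e(ux)\,e(vx^*)=\sum_{l,m\ge0}u^lv^m\,F_{l,m}\,J_{\alpha+l+m+1}(p^{\alpha+1}uv\,Q)$$
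*with coefficients $F_{l,m}\in\mathcal A$, namely the one with $F_{l,m}=\gamma^{(\alpha)}_{l,m}R^{(\alpha)}_{l,m}(x;Q)$.*

*Proof*: In (2.2.1) take $\mathcal B=\mathbb C$ and $y=D=1$. Then $\eta=0$ and $R^{(\alpha)}_{l,m}(1;1)=1$, which gives the expansion. It is unique because the coefficient of $u^lv^m$ on the right is $F_{l,m}$ plus terms involving only $F_{l-k,m-k}$ with $k\ge1$. $\square$

**Remark**: The corollary is a $q$-analogue of the expansion of a plane wave in disk polynomials, for which see [BS, §3.4.1].

## 3. The addition formula.

We first identify the disk pairs that occur in the addition formula, and then apply chapter two to them.

### 3.1. The algebras $\mathcal X$ and $\mathcal Y$.

As in [F], let $\mathcal X$ be the complex unital $*$-algebra generated by $X_1,X_2$ and a central element $Q=Q^*$, with relations
$$\begin{aligned}X_1X_2&=qX_2X_1,& X_2^*X_2&=q^2X_2X_2^*+(1-q^2)Q,\\
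X_1^*X_2&=qX_2X_1^*,& X_1^*X_1&=q^2X_1X_1^*+(1-q^2)(Q-X_2X_2^*).\end{aligned}\tag{3.1.1}$$
Let $\mathcal Y$ be the complex unital $*$-algebra generated by $Y_1,Y_2$ and $D=D^*$, with relations
$$\begin{gathered}Y_1Y_2=qY_2Y_1,\qquad Y_1^*Y_2=qY_2Y_1^*,\qquad Y_1Y_1^*=Y_1^*Y_1,\\
D=Y_1Y_1^*+Y_2Y_2^*=q^2Y_1^*Y_1+Y_2^*Y_2.\end{gathered}\tag{3.1.2}$$
Put
$$\xi=Q-X_2X_2^*,\qquad \eta=D-Y_2Y_2^*=Y_1Y_1^*.$$

From $X_1X_2=qX_2X_1$ and $X_2^*X_1=qX_1X_2^*$ we see that $X_1$ commutes with $X_2X_2^*$, and hence with $\xi$. In the same way $Y_1$ commutes with $Y_2Y_2^*$, and hence with $D$. Moreover
$$DY_2=\eta Y_2+Y_2Y_2^*Y_2=Y_2(p\eta+Y_2^*Y_2)=Y_2D,$$
so $D$ is central. The relations now show that $(X_2,Q)$, $(X_1,\xi)$ and $(Y_2,D)$ are disk pairs.

In $\mathcal X\otimes\mathcal Y$ define
$$U=X_2\otimes Y_2,\qquad W=-qX_1\otimes Y_1^*,\qquad A=U+W,\qquad Z=\xi\otimes\eta,\qquad C=Q\otimes D.$$
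Note that $C$ is central.

**Lemma 3.1.1**: (i) *$U^*W=pWU^*$, $\ U^*W^*=pW^*U^*$ and $\ U^*Z=p^2ZU^*$.*

(ii) *$(W,pZ)$ and $(A,C)$ are disk pairs.*

(iii) *For $\alpha>-1$ and $r,s\in\mathbb Z_+$,*
$$R^{(\alpha)}_{r,s}(W;pZ)=p^s(-q)^{r-s}\,R^{(\alpha)}_{r,s}(X_1;\xi)\otimes Y_1^s(Y_1^*)^r.$$

*Proof*: (i) The $q$-commutation relations in (3.1.1) and (3.1.2) give $W^*U=pUW^*$ and $WU=pUW$. Lemma 2.1.1 gives $ZU=p^2UZ$. Now take adjoints.

(ii) The element $Z$ is self-adjoint and commutes with $W$, and
$$W^*W-pWW^*=(X_1^*X_1-pX_1X_1^*)\otimes p\eta=(1-p)\,pZ.$$
This settles the first pair. Furthermore, by Lemma 2.1.1,
$$U^*U-pUU^*=(Q-p\xi)\otimes(D-p\eta)-p\,(Q-\xi)\otimes(D-\eta)=(1-p)(C-pZ).$$
The mixed terms in $A^*A-pAA^*$ cancel by (i). So $A^*A-pAA^*$ is the sum of the two displayed expressions, which is $(1-p)C$.

(iii) By (0.1), every monomial in $R^{(\alpha)}_{r,s}$ has bidegree $(r,s)$ when the three arguments are given bidegrees $(1,0)$, $(0,1)$ and $(1,1)$. The second tensor factors of $W$, $W^*$ and $pZ$ are the commuting elements $-qY_1^*$, $-qY_1$ and their product. Every monomial therefore has second factor $(-qY_1^*)^r(-qY_1)^s$, and $(-q)^{r+s}=p^s(-q)^{r-s}$. $\square$

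### 3.2. Statement and proof of the addition formula.

**Theorem 3.2.1** (Floris [F, Thm. 3.5.8]): *For all $\alpha>0$ and all $l,m\in\mathbb Z_+$, the following identity holds in $\mathcal X\otimes\mathcal Y$:*
$$\begin{aligned}&R^{(\alpha)}_{l,m}\bigl(-qX_1\otimes Y_1^*+X_2\otimes Y_2,\ -qX_1^*\otimes Y_1+X_2^*\otimes Y_2^*,\ Q\otimes D\bigr)\\
&\quad=\sum_{r=0}^l\sum_{s=0}^m c^{(\alpha)}_{l,m;r,s}\,R^{(\alpha+r+s)}_{l-r,m-s}(X_2,X_2^*,Q)\,R^{(\alpha-1)}_{r,s}(X_1,X_1^*,Q-X_2X_2^*)\\
&\qquad\qquad\qquad\otimes(-q)^{r-s}\,R^{(\alpha+r+s)}_{l-r,m-s}(Y_2,Y_2^*,D)\,Y_1^s(Y_1^*)^r,\end{aligned}\tag{3.2.1}$$
*where*
$$c^{(\alpha)}_{l,m;r,s}=\frac{1-q^{2(\alpha+r+s+1)}}{1-q^{2(\alpha+1)}}\;\frac{c^{(\alpha)}_{l,m}}{c^{(\alpha+r+s)}_{l-r,m-s}\;c^{(\alpha-1)}_{r,s}}.$$

*Proof*: The left-hand side is $R^{(\alpha)}_{l,m}(A;C)$. Since $WU=pUW$ and $U^*W^*=pW^*U^*$, formula (0.6) gives
$$e(uA)\,e(vA^*)=e(uU)\,e(uW)\,e(vW^*)\,e(vU^*).$$

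We first expand the two inner factors. Apply Corollary 2.2.2 to the pair $(W,pZ)$ with parameter $\alpha-1>-1$. Writing $S_{r,s}=R^{(\alpha-1)}_{r,s}(W;pZ)$, which commutes with $Z$, we obtain
$$e(uW)\,e(vW^*)=\sum_{r,s\ge0}\gamma^{(\alpha-1)}_{r,s}\,u^rv^s\,J_{\alpha+r+s}(p^{\alpha+1}uvZ)\,S_{r,s}.$$
The polynomial $S_{r,s}$ is homogeneous of degree $r+s$ if $W$ and $W^*$ have degree one and $Z$ has degree two. So $S_{r,s}U^*=p^{-r-s}U^*S_{r,s}$ by Lemma 3.1.1(i), and therefore
$$e(uA)\,e(vA^*)=\sum_{r,s\ge0}\gamma^{(\alpha-1)}_{r,s}\,u^rv^s\,\Bigl\{e(uU)\,J_{\alpha+r+s}(p^{\alpha+1}uvZ)\,e(p^{-r-s}vU^*)\Bigr\}\,S_{r,s}.$$

The expression in braces is the left-hand side of (2.2.1) for the pairs $(X_2,Q)$ and $(Y_2,D)$, with $\alpha$ replaced by $\alpha+r+s$ and $v$ by $p^{-r-s}v$. Hence it equals
$$\sum_{i,k\ge0}p^{-k(r+s)}\gamma^{(\alpha+r+s)}_{i,k}\,u^iv^k\,\Bigl(R^{(\alpha+r+s)}_{i,k}(X_2;Q)\otimes R^{(\alpha+r+s)}_{i,k}(Y_2;D)\Bigr)\,J_{\alpha+r+s+i+k+1}(p^{\alpha+1}uvC).$$
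Substitute this and put $l=r+i$, $m=s+k$. The last factor becomes $J_{\alpha+l+m+1}(p^{\alpha+1}uvC)$, which is central and no longer depends on $r$ and $s$. We have thus found an expansion of $e(uA)e(vA^*)$ of the form in Corollary 2.2.2 for the disk pair $(A,C)$. By uniqueness,
$$\gamma^{(\alpha)}_{l,m}R^{(\alpha)}_{l,m}(A;C)=\sum_{r=0}^l\sum_{s=0}^m p^{-(m-s)(r+s)}\,\gamma^{(\alpha-1)}_{r,s}\,\gamma^{(\alpha+r+s)}_{l-r,m-s}\Bigl(R^{(\alpha+r+s)}_{l-r,m-s}(X_2;Q)\otimes R^{(\alpha+r+s)}_{l-r,m-s}(Y_2;D)\Bigr)S_{r,s}.$$

In view of Lemma 3.1.1(iii), this is (3.2.1) provided that
$$c^{(\alpha)}_{l,m;r,s}=p^{\,s-(m-s)(r+s)}\;\frac{\gamma^{(\alpha-1)}_{r,s}\,\gamma^{(\alpha+r+s)}_{l-r,m-s}}{\gamma^{(\alpha)}_{l,m}}.$$
To check this, apply (0.3) to the three constants in the definition of $c^{(\alpha)}_{l,m;r,s}$. The exponent of $p$ is
$$m(\alpha+1)-s\alpha-(m-s)(\alpha+r+s+1)=s-(m-s)(r+s),$$
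and the remaining factors cancel because
$$(p^{\alpha+1})_{r+s}\,(1-p^{\alpha+r+s+1})\,(p^{\alpha+r+s+2})_{l+m-r-s}=(1-p^{\alpha+1})\,(p^{\alpha+2})_{l+m}.$$
This completes the proof. $\square$

**Remark**: The proof uses nothing about $\mathcal X$ and $\mathcal Y$ except their defining relations, so no linear bases or faithful representations are needed. Putting $Q=D=1$ gives the form of the theorem used in [FK, §2].
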